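\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\Rnn}{\mathbb{R}_{\ge0}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\intrd}{\int_{\mathbb{R}^d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\prb}{\mathcal{P}_2^r(\mathbb{R}^d)}
\newcommand{\wass}{\mathbf{W}_2}
\newcommand{\nrg}{\mathbf{E}}
\newcommand{\lyp}{\mathbf{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exponential equilibration via signed pressures]{A short proof of exponential equilibration for weakly coupled degenerate drift diffusion equations}
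\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Matthes and Zizza showed that two degenerate drift diffusion equations with $\Lambda$-convex potentials, coupled by cross diffusion of small strength $\eps$, relax to a compactly supported equilibrium at the exponential rate $\Lambda-K\eps$. We give a short proof of this theorem, with the same hypotheses and conclusions.

The pressures are continued into the vacuum by negative values. In these variables the steady state is given by a closed formula in which no free boundary appears, and the effect of the coupling on the dissipation is found by one application of the chain rule. A single elementary variation yields the Euler--Lagrange equations for both the steady state and the time-discrete scheme, without any approximation of the data.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behaviour of pairs $u=(u_1,u_2)$ of probability densities on $\R^d$ that evolve by
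\begin{equation}\label{eq:pde}
  \partial_tu_j=\dv\big(u_j\nabla[F_j'(u_j)+\eps\,\partial_jh(u)+\Phi_j]\big),\qquad j=1,2.
\end{equation}
The $F_j$ are of porous medium type, the potentials $\Phi=(\Phi_1,\Phi_2)$ are $\Lambda$-convex, and $h$ couples the two species; see Section~\ref{sct:hypo}. Formally, \eqref{eq:pde} is the gradient flow of
\begin{equation}\label{eq:energy}
  \nrg(u)=\intrd\big[H(u)+u\cdot\Phi\big]\dd x,\qquad H(u)\coloneqq F_1(u_1)+F_2(u_2)+\eps h(u),
\end{equation}
in the product of two Wasserstein spaces. For $\eps=0$, geodesic convexity gives equilibration at rate~$\Lambda$. A non-trivial coupling destroys even geodesic semi-convexity for every $\eps>0$. Beck, Matthes and Zizza~\cite{BMZ} proved that equilibration nevertheless survives, at rate $\Lambda-K\eps$. Our purpose is to give a short, self-contained proof of their theorem.

The simplification comes from the following observation. As a function of the pressures $F'(u)\coloneqq(F_1'(u_1),F_2'(u_2))$, the gradient $\dff H$ extends to a diffeomorphism $\Gamma$ of the whole plane, and $\Gamma$ \emph{commutes with taking positive parts}. The stationarity condition $\dff H(\bar u)=(U-\Phi)_+$, with a constant $U\in\R^2$, is therefore solved by
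\[
  F'(\bar u)=\bar r_+,\qquad \bar r=\Gamma^{-1}(U-\Phi).
\]
The pressures have kinks at the edges of the supports, but the \emph{signed pressure} $\bar r$ is $C^2$ on all of~$\R^d$. Each step of the minimizing movement scheme has the same form, with a locally Lipschitz function in place of~$U$. Subtracting the two formulas and differentiating once leads to the decay estimate.

\subsection{Positioning of the result}
For a single equation, exponential equilibration is classical \cite{CT,Otto,CJMTU}. Perturbative results for systems were obtained in~\cite{ZM} for a chemotaxis model and in~\cite{ARSW} for small cross diffusion on bounded domains. The recent entropy estimates of~\cite{GJ} concern constant steady states on bounded domains. The works closest to ours are~\cite{BMZ} and its sequel~\cite{MP}, in which Matthes and Parsch carry the strategy over to non-local interactions. We know of no other proof of Theorem~\ref{thm:main}. Statements in these two papers are numbered as in the arXiv versions.

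From~\cite{BMZ} we take the Lyapunov functional, the plan of comparing its gradient with that of the energy, and the map~$\Gamma$, which is inverted there \emph{after} truncation. The Bregman estimate inside Lemma~\ref{lem:pointwise} follows \cite[Lemma~4.9]{BMZ} and \cite[Proposition~2.4]{MP}, and Lemma~\ref{lem:ck} is a shortened form of \cite[Lemma~6.1]{BMZ}. All of this is proved below, and no result of these papers is used. Three substantial parts of the original proof are no longer needed.
\begin{itemize}
\item In \cite[Section~3]{BMZ}, the steady state is bounded by constructing a competitor, its supports are identified case by case, and its derivatives are matched across the free boundaries. Here all the required properties are read off the formula for~$\bar r$.
\item In \cite[Sections~4.2 and~4.7]{BMZ}, the time-discrete Euler--Lagrange equation is derived for data that are positive exactly on a ball, using uniqueness and stability of Kantorovich potentials. The restriction is then removed by $\Gamma$-convergence. Here Proposition~\ref{prp:EL} treats all data directly, and it covers the steady state as well.
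\item In \cite[Lemma~4.6 and Section~4.6]{BMZ}, a separate gradient estimate is followed by bounds on six error integrals per species. Here both are replaced by one pointwise inequality, which comes from the two-term identity~\eqref{eq:chain}.
\end{itemize}
Two of our tools have antecedents elsewhere. The pointwise optimality condition~\eqref{eq:nash} is the Cournot--Nash condition of Blanchet and Carlier~\cite{BC}. Viewing the pressure as a dual variable tied to a $c$-transform is familiar for scalar equations, see Jacobs, Kim and Tong~\cite{JKT}.

\subsection{General hypotheses}\label{sct:hypo}
We assume the following for $j=1,2$.
\begin{itemize}
\item \textbf{Potentials:} $\Phi_j\in C^\infty(\R^d)$, $\min\Phi_j=0$, and $\Lambda\eins\le\nabla^2\Phi_j\le M\eins$ with $\Lambda,M>0$.
\item \textbf{Nonlinearities:} $F_j\in C^\infty(\Rp)\cap C^1(\Rnn)$, $F_j(0)=F_j'(0)=0$, and $F_j''>0$. For some $m_j\ge2$,
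\begin{equation}\label{hyp:F}
  \lim_{z\downarrow0}z^{2-m_j}F_j''(z)\in(0,\infty),\qquad \liminf_{z\to\infty}F_j''(z)>0 .
\end{equation}
McCann's condition and the doubling condition hold: for some $D$ and all $y,z>0$,
\begin{equation}\label{hyp:mccann}
  zF_j'(z)\le F_j(z)+z^2F_j''(z),\qquad F_j(y+z)\le D\big(1+F_j(y)+F_j(z)\big).
\end{equation}
\item \textbf{Coupling:} $h\in C^\infty(\Rp^2)\cap C^1(\Rnn^2)$, and $h$, $\dff h$ vanish on $\partial\Rnn^2$. For some $\eps^*>0$, the function $F_1+F_2+2\eps^*h$ is convex, and $2\eps^*|h|\le F_1+F_2$.
\item \textbf{Degeneracy, boundedness, and swap condition:} Define $\theta\colon\Rnn^2\to\R^2$ by $\theta(F'(u))=\dff h(u)$. Then $\theta$ is $C^2$, and its derivatives of order $0,1,2$ are bounded and vanish on $\partial\Rnn^2$. For some $W$,
\begin{equation}\label{hyp:swap}
  \big|\partial_k\theta_j(F'(u))\big|\le W\sqrt{u_k/u_j}\qquad\text{for $k\ne j$ and $u\in\Rp^2$.}
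\end{equation}
\end{itemize}

\begin{remark}
These are the hypotheses of \cite[Theorem~1.5]{BMZ} in index notation. The swap condition is printed there without the modulus, but it is used in squared form, that is, as~\eqref{hyp:swap}. The modulus is explicit in \cite[Hypothesis~2.2]{MP}.
\end{remark}

\subsection{Results}
Let $\prb$ be the set of probability densities with finite second moment and $\wass$ the $L^2$-Wasserstein distance. On $X\coloneqq[\prb]^2$, put $\wass(u,w)^2\coloneqq\sum_j\wass(u_j,w_j)^2$. Given $u^0\in X$ of finite energy and $\tau>0$, the scheme of~\cite{JKO} reads
\[
  u_\tau^0=u^0,\qquad u_\tau^n=\operatorname*{argmin}_{u\in X}\Big[\nrg(u)+\frac1{2\tau}\wass(u,u_\tau^{n-1})^2\Big].
\]
A curve $u\colon[0,\infty)\to X$ is a \emph{minimizing movement} from $u^0$ if, along some sequence $\tau\downarrow0$, we have $u_\tau^{\lceil t/\tau\rceil}\rightharpoonup u(t)$ weakly in $L^1$ for every $t\ge0$. The transient solutions in~\cite{BMZ} are such curves by construction. That they solve \eqref{eq:pde} weakly is a separate statement, \cite[Theorem~1.4]{BMZ}, which we neither use nor reprove.

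Write $d_F(z|\bar z)\coloneqq F(z)-F(\bar z)-F'(\bar z)(z-\bar z)$ for the Bregman divergence. Positive parts of vectors are taken componentwise.

\begin{theorem}\label{thm:main}
There are $\bar\eps>0$, $K>0$ and $B\ge1$ such that the following holds for all $\eps\in[0,\bar\eps]$, with $\Lambda_\eps\coloneqq\Lambda-K\eps>0$. The energy $\nrg$ has a unique minimizer $\bar u\in X$, and $\dff H(\bar u)=(U-\Phi)_+$ for some $U\in\Rp^2$. Define
\begin{equation}\label{eq:lyp}
  \lyp(u)\coloneqq\intrd\ell(u)\dd x,\qquad
  \ell(u)\coloneqq\sum_{j=1}^2\big[d_{F_j}(u_j|\bar u_j)+u_j(\Phi_j-U_j)_+\big].
\end{equation}
Then every minimizing movement from any $u^0\in X$ of finite energy satisfies, for all $t\ge0$,
\begin{align}
  \lyp(u(t))&\le\lyp(u^0)\,e^{-2\Lambda_\eps t},\label{eq:decay}\\
  \sum_{j=1}^2\|u_j(t)-\bar u_j\|_{L^1}^2&\le B\big(\nrg(u^0)+1\big)\,e^{-2\Lambda_\eps t}.\label{eq:L1decay}
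\end{align}
\end{theorem}

\section{Preliminaries}

The letters $c,C$ denote positive constants that depend only on $d$, $F_j$, $\Phi_j$ and $h$, and in particular not on~$\eps$. We take $\eps$ below a threshold $\bar\eps$ of the same kind, which is lowered finitely many times. To begin with, $\eps\le\eps^*$, so that $H$ is strictly convex and $H\ge\frac12(F_1+F_2)$.

\subsection{Displacement convexity}
For $v,w\in\prb$ there is an optimal map $T$ that pushes $v$ forward to $w$, with $\wass(v,w)^2=\int|T-\id|^2v\dd x$. We need the classical tangent inequality for a \emph{scalar} internal energy.

\begin{lemma}\label{lem:tangent}
Let $F$ be $F_1$ or $F_2$, and let $F(v),F(w)\in L^1$. Suppose that $F'(v)=\rho_+$ for a locally Lipschitz function $\rho$ with $\int|\nabla\rho|^2v\dd x<\infty$. Then
\[
  \intrd F(w)\dd x-\intrd F(v)\dd x\ge\intrd\nabla\rho\cdot(T-\id)\,v\dd x .
\]
\end{lemma}

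\begin{proof}
We quote \cite[Theorem~10.4.6 and Section~10.1.1]{AGS}. Let $F\ge0$ be convex, differentiable, superlinear and doubling, with $F(0)=0$ and $z\mapsto z^dF(z^{-d})$ convex and non-increasing. Put $P(z)=zF'(z)-F(z)$. If $P(v)\in W^{1,1}_{\mathrm{loc}}$ and $\nabla P(v)=v\xi$ with $\xi\in L^2(v\dd x)$, then the inequality holds with $\xi$ in place of $\nabla\rho$.

The conditions on $F$ follow from \eqref{hyp:F} and \eqref{hyp:mccann}. Moreover, $P(v)=F^*(\rho)$, where the Legendre transform $F^*$ is $C^1$ with derivative $s\mapsto(F')^{-1}(s_+)$. Hence $P(v)$ is locally Lipschitz and $\nabla P(v)=v\nabla\rho$.
\end{proof}

\subsection{Signed pressures}
Extend $\theta$ by zero to $\R^2$. By hypothesis, the extension is $C^2$ with bounded derivatives, and $\dff\theta(r)=\dff\theta(r_+)$ for all $r\in\R^2$. Assume $\eps\operatorname{Lip}(\theta)\le\frac12$ and put
\[
  \Gamma\coloneqq\id+\eps\theta,\qquad\text{so that}\qquad \dff H=\Gamma\circ F'\quad\text{on }\Rnn^2 .
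\]

\begin{lemma}\label{lem:Gamma}
The map $\Gamma$ is a $C^2$-diffeomorphism of $\R^2$, and the first and second derivatives of $\Gamma^{-1}$ are bounded by $C$. For all $r\in\R^2$ and $u\in\Rnn^2$,
\begin{gather}
  |\Gamma_j(r)-r_j|\le\tfrac12(r_j)_+,\qquad
  \tfrac12F_j'(u_j)\le\partial_jH(u)\le\tfrac32F_j'(u_j),\label{eq:compare}\\
  \dff H(u)=\Gamma(r)_+\quad\Longleftrightarrow\quad F'(u)=r_+ .\label{eq:commute}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from the contraction principle and the inverse function theorem. The bounds \eqref{eq:compare} hold because $\eps\theta_j$ is $\frac12$-Lipschitz and vanishes for $r_j\le0$. Next, $\Gamma(r)_+=\Gamma(r_+)$: for $r\in\Rp^2$ this follows from \eqref{eq:compare}, and otherwise both sides equal $r_+$. Since $\Gamma$ is injective, \eqref{eq:commute} follows.
\end{proof}

\subsection{Euler--Lagrange equations}
The next result will be applied with $\sigma=0$ to the steady state and with $\sigma=1/\tau$ to a time step.

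\begin{proposition}\label{prp:EL}
Let $\sigma\ge0$ and let $\hat u\in X$ have finite energy. Then $\nrg+\frac\sigma2\wass(\cdot,\hat u)^2$ has a unique minimizer $u\in X$. There is a locally Lipschitz $g\colon\R^d\to\R^2$, constant if $\sigma=0$, such that
\begin{equation}\label{eq:EL}
  \dff H(u)=(g-\Phi)_+\quad\text{a.e.},\qquad \nabla g_j=\sigma(T_j-\id)\quad\text{a.e.\ on }\{u_j>0\},
\end{equation}
where $T_j$ is the optimal map from $u_j$ to $\hat u_j$.
\end{proposition}

\begin{proof}
On sublevel sets, the second moments and the integrals of $F_j(u_j)$ are bounded, which gives weak compactness in $L^1$. The functional is lower semi-continuous in $L^1$ and strictly convex under linear interpolation. So it has a unique minimizer~$u$.

We treat $j=1$ and write $T=T_1$, $f=\partial_1H(u)+\Phi_1$ and $q(x,y)=\frac\sigma2|x-y|^2$. Given a bounded Borel set $A$ and a cube $Q$, remove a fraction $s$ of the mass in $A$ and spread it evenly over~$Q$:
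\[
  u_1^s\coloneqq u_1+s\zeta,\qquad \zeta\coloneqq\frac{\eins_Q}{|Q|}\int_Au_1\dd x-u_1\eins_A .
\]
Convexity and doubling give $(z+1)F_1'(z+1)\le F_1(2z+2)\le C(1+F_1(z))$. In view of \eqref{eq:compare}, the functions $f$ and $fu_1$ are therefore locally integrable, and by dominated convergence $\nrg(u_1^s,u_2)$ has right derivative $\int f\zeta\dd x$ at $s=0$. To bound the transport cost, let all mass keep its old destination, that is, use the plan
\[
  (\id,T)\#\big((1-s\eins_A)u_1\big)+s\,\frac{\eins_Q}{|Q|}\otimes T\#(\eins_Au_1)
\]
between $u_1^s$ and $\hat u_1$. Its cost is affine in $s$ and optimal at $s=0$. Minimality of $u$ thus yields
\[
  0\le\int_A\bigg[\frac1{|Q|}\int_Q\big(f(z)+q(z,T(x))\big)\dd z-f(x)-q(x,T(x))\bigg]u_1(x)\dd x .
\]
Since $A$ is arbitrary, there is a set $S$ of full $u_1$-measure on which the bracket is non-negative for all cubes with rational vertices. We may assume that $S$ consists of Lebesgue points of~$f$. Shrinking the cubes, we obtain
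\begin{equation}\label{eq:nash}
  f(x)+q(x,T(x))\le f(z)+q(z,T(x))\qquad\text{for all $x\in S$ and all Lebesgue points $z$ of $f$.}
\end{equation}

Now define
\[
  g_1(z)\coloneqq\sup_{x\in S}\big[f(x)+q(x,T(x))-q(z,T(x))\big],
\]
which is constant if $\sigma=0$. By \eqref{eq:nash}, $g_1\le f$ a.e., and $g_1=f$ on $S$. The function $g_1+\frac\sigma2|\cdot|^2$ is a supremum of affine functions and is finite a.e. Hence it is finite everywhere and locally Lipschitz. For $x\in S$, the function $g_1+q(\cdot,T(x))$ is minimal at $x$, so $\nabla g_1(x)=\sigma(T(x)-x)$ whenever $g_1$ is differentiable at $x$. Finally, $\partial_1H(u)\ge g_1-\Phi_1$ a.e., with equality a.e.\ on $\{u_1>0\}$, while $\partial_1H(u)\ge0$, with equality on $\{u_1=0\}$. Therefore $\partial_1H(u)=(g_1-\Phi_1)_+$.
\end{proof}

\section{Stationary solutions}

Proposition~\ref{prp:EL} with $\sigma=0$ provides the unique minimizer $\bar u$ of $\nrg$ and a constant $U\in\R^2$ with $\dff H(\bar u)=(U-\Phi)_+$. By \eqref{eq:commute},
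\begin{equation}\label{eq:steady}
  F'(\bar u)=\bar r_+,\qquad\text{where}\qquad \bar r\coloneqq\Gamma^{-1}(U-\Phi)\in C^2(\R^d;\R^2).
\end{equation}

\begin{proposition}\label{prp:steady}
There are constants $R,K_0>0$, independent of $\eps$, such that for $j=1,2$,
\[
  c\le U_j\le C,\qquad \bar u_j\le R,\qquad -\nabla^2\bar r_j\ge(\Lambda-K_0\eps)\eins,\qquad
  |\nabla\bar r|^2\le C\big(1+(\Phi_j-U_j)_+\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:compare},
\begin{equation}\label{eq:sandwich}
  \tfrac23(U_j-\Phi_j)_+\le F_j'(\bar u_j)\le2(U_j-\Phi_j)_+ .
\end{equation}
So the mass of $\bar u_j$ lies between two $\eps$-independent monotone functions of $U_j$, both of which tend to $0$ as $U_j\downarrow0$ and to $\infty$ as $U_j\to\infty$. The mass is one, hence $c\le U_j\le C$, and then $\bar u_j\le R$.

We have $-\bar r=\Phi-U+\eps\theta(\bar r)$. The $C^2$-function $\theta(\bar r)=\theta\circ\Gamma^{-1}(U-\Phi)$ vanishes outside $\{\Phi_1<U_1\}$, which lies in a fixed ball. By the chain rule and Lemma~\ref{lem:Gamma}, its Hessian is bounded by some~$K_0$. Finally, $|\nabla\bar r|^2\le C|\nabla\Phi|^2\le C(1+|x|^2)\le C(1+\Phi_j)$, and $U_j\le C$.
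\end{proof}

By \eqref{eq:compare}, $\bar r_j$ and $U_j-\Phi_j$ have the same sign and agree where they are negative. Thus $\bar r_j=F_j'(\bar u_j)-(\Phi_j-U_j)_+$, and $\bar u_j(\Phi_j-U_j)_+=0$. The integrand in \eqref{eq:lyp} therefore equals
\begin{equation}\label{eq:ell}
  \ell(u)=\sum_{j=1}^2\big[F_j(u_j)-F_j(\bar u_j)-\bar r_j\,(u_j-\bar u_j)\big].
\end{equation}
Since $-\Phi_j\le\bar r_j\le C$, this gives in particular
\begin{equation}\label{eq:LE}
  \lyp(u)\le2\nrg(u)+C .
\end{equation}

\section{Time-discrete variational approximation}

Fix $\tau>0$ and $\hat u\in X$ of finite energy, and let $u$ and $g$ be given by Proposition~\ref{prp:EL} with $\sigma=1/\tau$. In this section we prove that one time step contracts $\lyp$.

\begin{proposition}\label{prp:core}
There is a constant $K>0$, independent of $\eps$, $\tau$ and $\hat u$, such that
\[
  \big(1+2\tau(\Lambda-K\eps)\big)\,\lyp(u)\le\lyp(\hat u).
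\]
\end{proposition}

\subsection{A pointwise estimate}
The signed pressure $r\coloneqq\Gamma^{-1}(g-\Phi)$ is locally Lipschitz, and $F'(u)=r_+$ by \eqref{eq:commute} and \eqref{eq:EL}. Consider the pairs of vector fields
\[
  a\coloneqq\nabla(r-\bar r),\qquad b\coloneqq\nabla g ,
\]
which are the Wasserstein gradients at $u$ of $\lyp$ and of $\nrg$, respectively. Differentiating $g-U=\Gamma(r)-\Gamma(\bar r)$, we find that a.e.
\begin{equation}\label{eq:chain}
  b-a=\eps\,\dff\theta(r)\,a+\eps\big[\dff\theta(r)-\dff\theta(\bar r)\big]\nabla\bar r .
\end{equation}
For a pair $\xi=(\xi_1,\xi_2)$ of vector fields, write $|\xi|_u^2\coloneqq u_1|\xi_1|^2+u_2|\xi_2|^2$.

\begin{lemma}\label{lem:pointwise}
Almost everywhere, $|b-a|_u\le C\eps\big(|a|_u+\sqrt{\ell(u)}\big)$.
\end{lemma}

\begin{proof}
By \eqref{hyp:swap} and the boundedness of $\dff\theta$, we have $\sqrt{u_j}\,|\partial_k\theta_j(r)|\le C\sqrt{u_k}$ for all $j,k$; note that $\dff\theta(r)=0$ unless $u\in\Rp^2$. Hence $|\dff\theta(r)a|_u\le C|a|_u$.

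For the second term in \eqref{eq:chain}, recall that $\dff\theta$ is bounded and Lipschitz, and depends only on the positive part of its argument. So
\[
  \delta\coloneqq|\dff\theta(r)-\dff\theta(\bar r)|\le C\min\big\{1,|F'(u)-F'(\bar u)|\big\}.
\]
At a given point, choose $j$ with $u_j=\max\{u_1,u_2\}$. By Proposition~\ref{prp:steady} and \eqref{eq:lyp},
\[
  \big|[\dff\theta(r)-\dff\theta(\bar r)]\nabla\bar r\big|_u^2
  \le Cu_j\delta^2\big(1+(\Phi_j-U_j)_+\big)\le Cu_j\delta^2+C\ell(u).
\]
It remains to show that $u_j\delta^2\le C\ell(u)$. If $u_j>R+1$, then $F_j''\ge c$ on $[R,\infty)$ gives $d_{F_j}(u_j|\bar u_j)\ge c(u_j-R)^2\ge cu_j$, and $\delta\le C$. If $u_j\le R+1$, then $F_k''\le C$ on $(0,R+1]$ gives, for $k=1,2$,
\[
  \big(F_k'(u_k)-F_k'(\bar u_k)\big)^2=2\int_{\bar u_k}^{u_k}\big(F_k'(z)-F_k'(\bar u_k)\big)F_k''(z)\dd z\le C\,d_{F_k}(u_k|\bar u_k),
\]
and so $\delta^2\le C\ell(u)$.
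\end{proof}

\subsection{Proof of the contraction estimate}

\begin{proof}[Proof of Proposition~\ref{prp:core}]
Put $\|\xi\|^2\coloneqq\int|\xi|_u^2\dd x$, and let $\langle\cdot,\cdot\rangle$ be the corresponding scalar product. We have $\|b\|=\wass(u,\hat u)/\tau<\infty$ by \eqref{eq:EL}, and $\lyp(u)<\infty$ by \eqref{eq:LE}. For small $\eps$, Lemma~\ref{lem:pointwise} gives $|a|_u\le2|b|_u+\sqrt{\ell(u)}$. Hence $\|a\|<\infty$, and
\begin{equation}\label{eq:ba}
  \|b-a\|\le C\eps\big(\|a\|+\sqrt{\lyp(u)}\big).
\end{equation}
Since $\nabla\bar r$ grows at most linearly, $\|\nabla r\|<\infty$ as well.

Let $w\in X$ have finite energy, and let $\id+\xi_j$ be the optimal map from $u_j$ to $w_j$. By Proposition~\ref{prp:steady}, each $-\bar r_j$ is $\lambda$-convex with $\lambda\coloneqq\Lambda-K_0\eps$, and we may assume $\lambda\ge\Lambda/2$. Applying this and Lemma~\ref{lem:tangent} to \eqref{eq:ell}, we get
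\begin{equation}\label{eq:tangent}
  \lyp(w)-\lyp(u)\ge\langle\nabla r,\xi\rangle-\langle\nabla\bar r,\xi\rangle+\frac\lambda2\|\xi\|^2=\langle a,\xi\rangle+\frac\lambda2\|\xi\|^2 .
\end{equation}
We use this inequality twice. For $w=\bar u$ we have $\lyp(w)=0$, and the right-hand side is at least $-\|a\|^2/(2\lambda)$. Thus $2\lambda\lyp(u)\le\|a\|^2$, and \eqref{eq:ba} becomes $\|b-a\|\le K_1\eps\|a\|$ with a constant~$K_1$. For $w=\hat u$ we have $\xi=\tau b$ by \eqref{eq:EL}. So, if $K_1\eps\le1$,
\[
  \lyp(\hat u)-\lyp(u)\ge\tau\langle a,b\rangle\ge\tau(1-K_1\eps)\|a\|^2\ge2\tau(1-K_1\eps)\lambda\,\lyp(u).
\]
The claim follows with $K\coloneqq K_0+\Lambda K_1$.
\end{proof}

\section{Convergence to equilibrium}

To pass from $\lyp$ to the $L^1$-norm we need an inequality of Csisz\'ar--Kullback type.

\begin{lemma}\label{lem:ck}
For all $u\in X$ and $j=1,2$, we have $\|u_j-\bar u_j\|_{L^1}^2\le C\lyp(u)$.
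\end{lemma}

\begin{proof}
We omit the index $j$, except in $\lyp(u)$, and put $\Omega\coloneqq\{\Phi<U\}=\{\bar u>0\}$. By \eqref{hyp:F}, $F''(z)$ is comparable to $z^{m-2}$ on $(0,R]$. Wherever $u<\bar u$, Taylor's formula thus gives
\[
  d_F(u|\bar u)=(\bar u-u)^2\int_0^1(1-s)F''\big((1-s)\bar u+su\big)\dd s\ge c\,\bar u^{m-2}(\bar u-u)^2 .
\]
Since the masses agree, the Cauchy--Schwarz inequality yields
\[
  \|u-\bar u\|_{L^1}^2=4\Big(\int_\Omega(\bar u-u)_+\dd x\Big)^2\le C\,\lyp(u)\int_\Omega\bar u^{2-m}\dd x .
\]
By \eqref{eq:sandwich}, $U-\Phi\le C\bar u^{m-1}$, so $\bar u^{2-m}\le C(U-\Phi)^{-\alpha}$ with $\alpha=\frac{m-2}{m-1}\in[0,1)$. Use polar coordinates around the minimum point of $\Phi$. Each ray leaves $\Omega$ at some distance $\varrho\le C$, and by convexity $U-\Phi\ge U(1-s/\varrho)$ at distance $s<\varrho$. The ray therefore contributes at most
\[
  CU^{-\alpha}\int_0^\varrho(1-s/\varrho)^{-\alpha}s^{d-1}\dd s\le\frac{CU^{-\alpha}\varrho^d}{1-\alpha}\le C .\qedhere
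\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lower $\bar\eps$ once more so that $K\bar\eps<\Lambda$. The statements on $\bar u$ were proved in Section~3. The iterates $u_\tau^n$ are well defined and of finite energy by Proposition~\ref{prp:EL}, and Proposition~\ref{prp:core} gives
\[
  \lyp\big(u_\tau^{\lceil t/\tau\rceil}\big)\le(1+2\tau\Lambda_\eps)^{-\lceil t/\tau\rceil}\,\lyp(u^0).
\]
The integrand $\ell$ is non-negative, continuous and convex in $u$, so $\lyp$ is weakly lower semi-continuous in $L^1$. Letting $\tau\downarrow0$ proves \eqref{eq:decay}. Then \eqref{eq:L1decay} follows from Lemma~\ref{lem:ck} and \eqref{eq:LE}.
\end{proof}

\end{document}
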